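\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\title{Universality of the Hurwitz zeta-function\\ by means of Riesz products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\norm}[1]{{\left\| {#1} \right\|}}
\newcommand{\p}[1]{{\left( {#1} \right)}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\maketitle
\begin{abstract}
We give a short proof of Andersson's theorem that the rescaled shifts $\zeta(1+it+\delta s,\alpha)$ of the Hurwitz zeta-function are universal for $0<\alpha<1$, $\alpha\neq\frac12$. The proof is a second moment calculation with respect to a Riesz product, and it does not use Cassels' lemma. It removes the restriction to $\Re(s)>0$ for algebraic irrational parameters, and for every irrational parameter it also works on each vertical line in the right half of the critical strip.
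\end{abstract}

\tableofcontents

\section{Introduction and main results}

In \cite{Andersson1,Andersson2} Andersson showed that zeta-functions have a universality property on the line $\Re(s)=1$ when the variable is rescaled as well as shifted. His result for the Hurwitz zeta-function is notable for covering algebraic irrational parameters. Universality without rescaling was proved for rational and transcendental parameters by Bagchi \cite{Bagchi} and Gonek \cite{Gonek}. For algebraic irrational parameters there are partial results of Sourmelidis-Steuding \cite{SoSte} and Mine \cite{Mine1,Mine2}, in which the admissible parameters depend on the target and on the accuracy. Our purpose is to give a simple proof of the following theorem.

\begin{thm} \label{th}
Let $0<\alpha<1$ and $\alpha\neq\frac12$. Suppose that $K\subset\C$ is compact and has connected complement, and that $f$ is continuous on $K$ and analytic in its interior. For each $\varepsilon>0$ there is a $\delta_0>0$ such that
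\begin{gather} \label{main}
 \liminf_{T \to \infty} \frac 1 T \operatorname{meas} \left \{t \in [0,T]:\max_{s \in K} |\zeta(1+it+\delta s,\alpha)-f(s)|<\varepsilon \right \}>0
\end{gather}
whenever $0<\delta\leq\delta_0$.
\end{thm}

This is \cite[Theorem 1]{Andersson2}, except that there $K$ must lie in $\Re(s)>0$ when $\alpha$ is algebraic irrational.

The proof in \cite{Andersson2} has three cases. The rational case goes through two joint universality theorems for Dirichlet $L$-functions. In the transcendental and algebraic cases the phases of the terms $(n+\alpha)^{-s}$ are chosen recursively. For algebraic $\alpha$ some phases are forced by multiplicative relations, and the free terms have to outweigh the forced ones. This calls for a short interval version of Cassels' lemma \cite{Cassels} that at least $51\%$ of the terms are free. Cassels' lemma is delicate, and Mine \cite{Mine3} has since found and repaired an error in its original proof.

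We instead leave the phases random and give some of them a small bias, so that the expected value of the series has the required shape. The other terms then cancel on average and need not be outweighed. For irrational $\alpha$ this follows from the fact that
\begin{gather} \label{sidon}
 (n_1+\alpha)(n_2+\alpha)=(n_3+\alpha)(n_4+\alpha) \quad\Longrightarrow\quad \{n_1,n_2\}=\{n_3,n_4\}
\end{gather}
for integers $n_j$. Indeed, comparing the coefficients of $\alpha$ and $1$ shows that the two pairs have the same sum and the same product\footnote{This observation is known. It is used for example by Heap-Sahay \cite{HeSa} for the fourth moment of $\zeta(s,\alpha)$.}. Any positive proportion of free terms is now enough, and a classical argument of Chebyshev supplies that. For rational $\alpha=a/q$ the same bias, put on the primes $p\equiv-1\pmod q$, proves the theorem directly.

The random model is that of Bagchi \cite{Bagchi}; see \cite{Mine1,Mine2} for algebraic parameters. The bias is a Riesz product \cite{Riesz}, which plays a role similar to that of a resonator \cite{Sound}. From \cite{Andersson1,Andersson2} we take the idea of building $f$ from the exponentials $e^{-xs}$ with $x=\delta\log(n+\alpha)$, and that of linearizing an Euler product by a large constant.

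One application of H\"older's inequality carries the proof into the critical strip.

\begin{thm} \label{th2}
Let $0<\alpha<1$ be irrational and let $\frac12<\sigma_0<1$. Then Theorem \ref{th} remains true with $\zeta(\sigma_0+it+\delta s,\alpha)$ in place of $\zeta(1+it+\delta s,\alpha)$.
\end{thm}

With $K=\{0\}$ this shows that the values $\zeta(\sigma_0+it,\alpha)$ are dense in $\C$. With $f(s)=s$ on the unit disc, Rouch\'e's theorem gives $\gg T$ zeros up to height $T$ in every strip $\sigma_1<\Re(s)<\sigma_2$ with $\frac12\leq\sigma_1<\sigma_2\leq1$. To our knowledge neither statement was known for all algebraic irrational $\alpha$; compare \cite[Theorems 1.5 and 1.6]{Mine2}. Since $\delta_0$ depends on $f$ and $\varepsilon$, Theorem \ref{th2} does not give universality without rescaling.

\section{Proof of the universality theorem}

Let $\Lambda=\{n+\alpha:n\geq0\}$ and $\norm{F}=\max_{s\in K}|F(s)|$. Fix $R\geq1$ such that $|s|\leq R-1$ on $K$. We always assume that $0<\delta\leq1/(4R)$ and write
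\[
 z=1+\delta s,\qquad \sigma=1-R\delta,
\]
so that $\Re(z)\geq\sigma\geq\frac34$ for $|s|\leq R$. Implied constants may depend on $\alpha$ and $R$. If $F$ is analytic on $|s|\leq R$, then Cauchy's formula gives
\begin{gather} \label{cauchy}
 \norm{F}^2\leq R^2\int_0^1|F(Re^{2\pi i\theta})|^2\,d\theta.
\end{gather}
Thus a mean square bound which holds at each point of $|s|=R$ also holds for the norm, up to a constant factor.

Let $G$ be the multiplicative group generated by $\Lambda$ and the primes. The homomorphisms $\omega$ from $G$ to the unit circle form a compact group. We denote its Haar probability measure by $\PP$ and the expectation by $\E$. We have $\E\,\omega(r)=0$ for $r\neq1$. Hence the $\omega(r)$, $r\in G$, are orthonormal, and the values of $\omega$ on a multiplicatively independent set are independent and uniformly distributed. We use Weyl's criterion in the following form: if the mean of $\omega(r)$ under probability measures $\PP_j$ tends to $0$ for each $r\neq1$, then $\PP_j\to\PP$ weakly, so that
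\begin{gather} \label{weyl}
 \liminf_{j}\PP_j(U)\geq\PP(U)\qquad(U\text{ open}).
\end{gather}
Define
\[
 Z(s)=\sum_{\lambda\in\Lambda}\frac{\omega(\lambda)}{\lambda^z},\qquad
 Z_N(s)=\sum_{\lambda\in\Lambda,\ \lambda\leq N}\frac{\omega(\lambda)}{\lambda^z}.
\]
By orthogonality and \eqref{cauchy} the series converges in mean square, with
\begin{gather} \label{tail}
 \E\norm{Z-Z_N}^2\ll N^{1-2\sigma}\leq N^{-1/2}.
\end{gather}
The passage from $Z$ to the zeta-function is standard.

\begin{lem} \label{transfer}
If $\PP(\norm{Z-f}<\varepsilon)>0$ for a given $\delta$, then \eqref{main} holds for this $\delta$.
\end{lem}

\begin{proof}
For $\frac12\leq\Re(u)\leq2$ and $2\pi\leq|\Im(u)|\leq\pi T$ we have \cite[Chapter III]{KaVo}
\[
 \zeta(u,\alpha)=\sum_{0\leq n\leq T}(n+\alpha)^{-u}+\frac{T^{1-u}}{u-1}+O(T^{-\Re(u)}).
\]
For $u=z+it$ and $10\leq t\leq T$ the last two terms are $O(T^{1-\sigma}/t)$. The mean value theorem $\int_0^T|\sum a_\lambda\lambda^{-it}|^2dt\ll\sum|a_\lambda|^2(T+\lambda)$ for finite sums over $\Lambda$ (see \cite{MoVa1}) and \eqref{cauchy} therefore give
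\begin{gather} \label{tail2}
 \limsup_{T\to\infty}\frac1T\int_{10}^T\Big\|\zeta(z+it,\alpha)-\sum_{\lambda\leq N}\lambda^{-z-it}\Big\|^2dt\ll N^{1-2\sigma}.
\end{gather}
The sum here is $Z_N$ at the point $\omega(r)=r^{-it}$. The mean of $r^{-it}$ over $[0,T]$ tends to $0$ for $r\neq1$, so \eqref{weyl} applies to the distribution of this point. Choose $\eta>0$ with $\PP(\norm{Z-f}<\varepsilon-2\eta)>0$ and let $U=\{\norm{Z_N-f}<\varepsilon-\eta\}$. By Markov's inequality, applied first with \eqref{tail2} and then with \eqref{tail}, the lower limit in \eqref{main} is at least
\[
 \PP(U)-O(\eta^{-2}N^{1-2\sigma})\geq\PP(\norm{Z-f}<\varepsilon-2\eta)-O(\eta^{-2}N^{1-2\sigma}).
\]
This is positive for large $N$.
\end{proof}

The main step is the next lemma, which is proved in sections \ref{secrat} and \ref{secirr}.

\begin{lem} \label{support}
Let $\alpha,K,f,\varepsilon$ be as in Theorem \ref{th}. Then $\PP(\norm{Z-f}<4\varepsilon)>0$ for all sufficiently small $\delta$.
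\end{lem}

\noindent{\em Proof of Theorem \ref{th}.} Apply Lemma \ref{support} with $\varepsilon/4$ in place of $\varepsilon$, and then Lemma \ref{transfer}. \qed

\section{The change of measure}

We first approximate $f$ by a Dirichlet polynomial. The following is a discrete counterpart of \cite[Lemma 3]{Andersson1}.

\begin{lem} \label{target}
Let $K,f,\varepsilon$ be as in Theorem \ref{th}. There are $b_0,\ldots,b_J\in\C$ and disjoint compact intervals $I_0,\ldots,I_J\subset[1,\infty)$ of positive length with the following property. Let $\delta>0$ and $S\subset(0,\infty)$ be such that the sets $A_j=\{\lambda\in S:\delta\log\lambda\in I_j\}$ are finite and non-empty, and put
\begin{gather} \label{Fdef}
 A=\bigcup_j A_j,\qquad c_\lambda=\frac{b_j}{\sum_{\mu\in A_j}\mu^{-1}}\quad(\lambda\in A_j),\qquad F(s)=\sum_{\lambda\in A}\frac{c_\lambda}{\lambda^z}.
\end{gather}
Then $\norm{F-f}<\varepsilon$.
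\end{lem}

\begin{proof}
By Mergelyan's theorem \cite{Mergelyan} the function $e^sf(s)$ is a uniform limit of polynomials on $K$, so $\norm{e^{-s}Q(s)-f}<\varepsilon$ for some polynomial $Q$. This inequality survives when $Q(s)$ is replaced by $Q((1-e^{-hs})/h)$ with a small $h>0$. Expanding, we get
\[
 \Big\|\sum_{j=0}^Jb_je^{-(1+jh)s}-f\Big\|<\varepsilon.
\]
Let $I_j=[1+jh,1+jh+\eta]$. The contribution of $A_j$ to $F$ is $b_j$ times a convex combination of functions $e^{-xs}$ with $x\in I_j$. Hence any sufficiently small $\eta\in(0,h)$ will do.
\end{proof}

Next we make the coefficients $c_\lambda$ the expected values of the $\omega(\lambda)$. Let $A\subset G$ be finite and multiplicatively independent, and let $|c_\lambda|\leq\frac12$ for $\lambda\in A$. The Riesz product
\begin{gather} \label{riesz}
 d\PP^*=\prod_{\lambda\in A}\p{1+c_\lambda\overline{\omega(\lambda)}+\overline{c_\lambda}\,\omega(\lambda)}\,d\PP
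\end{gather}
is a probability measure under which the $\omega(\lambda)$, $\lambda\in A$, are independent with $\E^*\omega(\lambda)=c_\lambda$. Call $r=\lambda_1^{\pm1}\cdots\lambda_k^{\pm1}$, with distinct $\lambda_i\in A$, a {\em word of length} $k$. Such a representation is unique up to order, so multiplying out \eqref{riesz} shows that for $r\neq1$
\begin{gather} \label{fourier}
 |\E^*\omega(r)|=\begin{cases}|c_{\lambda_1}\cdots c_{\lambda_k}|,& r=\lambda_1^{\pm1}\cdots\lambda_k^{\pm1}\text{ is a word},\\ 0,&\text{otherwise.}\end{cases}
\end{gather}
Since the density in \eqref{riesz} is bounded, mean square convergence passes from $\PP$ to $\PP^*$, and an event of positive $\PP^*$-probability has positive $\PP$-probability. It is therefore enough to prove Lemma \ref{support} with $\PP$ replaced by some $\PP^*$, which may depend on $\delta$.

\section{The rational case - Proof of Lemma \ref{support}} \label{secrat}

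Let $\alpha=a/q$ in lowest terms, so that $q\geq3$. Detecting the congruence $m\equiv a\pmod q$ with Dirichlet characters and using the Euler product\footnote{The partial Euler products of $\sum\chi(m)\omega(m)m^{-z}$ are subseries which exhaust it, so by orthogonality they converge to it in mean square. Their logarithms also converge in mean square, since $-\log(1-u)=u+O(|u|^2)$ for $|u|\leq 2^{-3/4}$.}, we have almost surely
\begin{gather} \label{euler}
 Z(s)=\overline{\omega(q)}q^z\sum_{m\equiv a\ (q)}\frac{\omega(m)}{m^z}=\frac1{\varphi(q)}\sum_{\chi\bmod q}H_\chi(s)e^{Y_\chi(s)},
\end{gather}
where, for $N\geq q$,
\begin{align*}
 H_\chi(s)&=\overline{\chi(a)\omega(q)}\,q^z\prod_{p\leq N}\p{1-\frac{\chi(p)\omega(p)}{p^z}}^{-1},\\
 Y_\chi(s)&=-\sum_{p>N}\log\p{1-\frac{\chi(p)\omega(p)}{p^z}}=\sum_{p>N}\frac{\chi(p)\omega(p)}{p^z}+O(N^{-1/2}).
\end{align*}
Recall Mertens' theorem \cite[Section 4.3]{MoVa2} that the sum of $1/p$ over the primes $p\leq x$ in a reduced class mod $q$ equals $\varphi(q)^{-1}\log\log x+\text{const}+o(1)$.

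Apply Lemma \ref{target} with $S$ the set of primes $p\equiv-1\pmod q$. As $\delta\to0$, each sum $\sum_{p\in A_j}1/p$ has a positive limit, so the $c_p$ stay bounded. Also $\norm F<\norm f+\varepsilon$. We can thus fix $C>0$ so large that $|c_p|\leq C/2$ and $\norm{C\sinh(F/C)-f}<2\varepsilon$ for all small $\delta$. Let $\PP^*$ be the Riesz product with the coefficients $c_p/C$. Since $q\geq3$, exactly half of the characters are odd, and so
\[
 \frac1{\varphi(q)}\sum_{\chi\bmod q}\chi(-1)Ce^{\chi(-1)F/C}=C\sinh(F/C).
\]
Comparing with \eqref{euler}, we find an $\eta>0$, independent of $N$ and $\delta$, such that $\norm{Z-f}<4\varepsilon$ as soon as
\begin{gather} \label{goal}
 \max_\chi\norm{H_\chi-\chi(-1)C}<2\eta\qquad\text{and}\qquad\max_\chi\norm{Y_\chi-\chi(-1)F/C}<\eta.
\end{gather}
We shall fix $N$ and then take $\delta$ so small that $e^{1/\delta}>N$. Under $\PP^*$ all the $\omega(p)$ are independent, and those with $p\notin A$, in particular those with $p\leq N$, are uniform. The two events in \eqref{goal} are therefore independent, and it suffices to show that each has positive probability.

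For the first event we use Bohr's classical argument. Let $q\leq M<N$ and set $\omega(p)=1$ for $p\leq M$. Then
\[
 H_\chi(0)=\chi(-1)C\exp\Big(u_\chi+\sum_{b}\chi(b)y_b+O(1/M)\Big),\qquad y_b=\sum_{\substack{M<p\leq N\\ p\equiv b\ (q)}}\frac{\omega(p)}p,
\]
where $b$ runs over the reduced classes and the constants $u_\chi$ do not depend on $N$. The matrix $(\chi(b))$ is invertible, so the system $u_\chi+\sum_b\chi(b)v_b=0$ has a solution $v_b=|v_b|e^{i\theta_b}$. In the sum $y_b$ take $\omega(p)=\pm e^{i\theta_b}$, always stepping towards $v_b$. Since $\sum1/p$ diverges in each class, we get $|y_b-v_b|\leq1/M$ for all large $N$. Fixing $M$ large, we conclude that for all large $N$ the open condition $\max_\chi|H_\chi(0)-\chi(-1)C|<\eta$ on $(\omega(p))_{p\leq N}$ can be satisfied, and hence has positive probability. For fixed $N$ and small $\delta$ it implies the first inequality in \eqref{goal}.

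For the second event, note that under $\PP^*$ the sum $\sum_{p>N}\chi(p)\omega(p)p^{-z}$ has mean $\chi(-1)F(s)/C$ and variance $O(N^{-1/2})$. By \eqref{cauchy},
\[
 \E^*\norm{Y_\chi-\chi(-1)F/C}^2\ll N^{-1/2}
\]
uniformly in $\delta$. So the second event has probability at least $\frac12$ if $N$ was fixed large enough. \qed

\section{The irrational case - Proof of Lemma \ref{support}} \label{secirr}

In this section $\alpha$ is irrational. The key point is that a bias of size $O(\delta)$ on $A$ hardly disturbs the other terms of $Z$, whatever multiplicative relations they satisfy.

\begin{lem} \label{key}
Let $B\geq1$ and $N\geq2$. Let $A\subset\Lambda\cap(N,e^{B/\delta}]$ be multiplicatively independent, let $|c_\lambda|\leq B\delta$ for $\lambda\in A$, and put $F(s)=\sum_{\lambda\in A}c_\lambda\lambda^{-z}$. If $\delta$ is sufficiently small in terms of $B$ and $R$, then
\[
 \E^*\norm{Z-Z_N-F}^2\ll_B N^{1-2\sigma}+\delta.
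\]
\end{lem}

\begin{proof}
By \eqref{cauchy} it suffices to bound the mean square at a point of $|s|=R$. With $\Lambda'=\{\mu\in\Lambda\setminus A:\mu>N\}$ we have
\[
 Z-Z_N-F=\sum_{\lambda\in A}\frac{\omega(\lambda)-c_\lambda}{\lambda^z}+\sum_{\mu\in\Lambda'}\frac{\omega(\mu)}{\mu^z}.
\]
The terms of the first sum are independent and have mean zero, so its mean square is $O(N^{1-2\sigma})$. By \eqref{fourier} the mean square of the second sum is at most $O(N^{1-2\sigma})+\sum_{k\geq1}V_k$, where
\[
 V_k=\sum_{\substack{\mu,\nu\in\Lambda'\\ \mu/\nu\text{ a word of length }k}}\frac{|\E^*\omega(\mu/\nu)|}{(\mu\nu)^\sigma}.
\]
By \eqref{sidon}, {\em each word equals $\mu/\nu$ for at most one pair} $\mu,\nu\in\Lambda$. We also note that the sum of $\lambda^{-\sigma}$ over any set of at most $M$ elements $\lambda>1$ of $\Lambda$ is at most
\begin{gather} \label{count}
 \sum_{1\leq m\leq M}m^{-1+R\delta}\leq\frac{M^{R\delta}}{R\delta}.
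\end{gather}
In particular $\sum_{\lambda\in A}|c_\lambda|\lambda^{-\sigma}\leq Be^{BR}$, since $|A|\leq e^{B/\delta}$.

Let $k\leq2$. A word $\lambda_1/\lambda_2$ does not occur in $V_2$, because its only pair is $(\lambda_1,\lambda_2)$, and these numbers are not in $\Lambda'$. So up to interchanging $\mu$ and $\nu$ we have $\mu=\nu\lambda_1\cdots\lambda_k$, and then $\mu\nu\geq N^2\lambda_1\cdots\lambda_k$. Hence
\[
 V_k\leq2N^{-2\sigma}\Big(\sum_{\lambda\in A}|c_\lambda|\lambda^{-\sigma}\Big)^k\ll_B N^{-2\sigma}.
\]

Let $k\geq3$. There are at most $M=(2e^{B/\delta})^k$ words of length $k$, so at most $M$ values of $\mu$ and at most $M$ values of $\nu$ occur in $V_k$. By \eqref{fourier} and \eqref{count},
\[
 V_k\leq(B\delta)^k\p{\frac{M^{R\delta}}{R\delta}}^2\leq\p{4Be^{2BR}}^k\delta^{k-2}.
\]
For small $\delta$ these bounds sum to $O_B(\delta)$.
\end{proof}

It remains to find enough independent elements of $\Lambda$. We use Chebyshev's argument on large prime factors of polynomial values (see \cite{Nagell}), which is also the starting point of Cassels \cite{Cassels}.

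\begin{lem} \label{indep}
There is a multiplicatively independent set $S\subset\Lambda$ which has $\gg x$ elements up to $x$, for all large $x$.
\end{lem}

\begin{proof}
Let $S$ consist of those $\lambda\in\Lambda$ whose logarithm is not in the $\Q$-span of the logarithms of the smaller elements. Then $S$ is multiplicatively independent, and for each $n\geq0$ there is a relation
\begin{gather} \label{relation}
 (n+\alpha)^{k}=\prod_{m\leq n,\ m+\alpha\in S}(m+\alpha)^{k_m}\qquad(k,k_m\in\Z,\ k\geq1).
\end{gather}
For transcendental $\alpha$ we have $S=\Lambda$. Otherwise let $g\in\Z[X]$ be irreducible with $g(-\alpha)=0$, of degree $d\geq2$ and with leading coefficient $g_d$. The norm of $n+\alpha$ is then $g(n)/g_d$. The number $\rho(m)$ of roots of $g$ modulo $m$ satisfies the classical estimates \cite{Nagell}
\[
 \rho(p^k)\ll1,\qquad\sum_{p\leq x}\frac{\rho(p)\log p}p=\log x+O(1).
\]
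Let $x$ be a large integer and $0\leq n<x$, so that $0<|g(n)|<x^{d+1}$. The primes $p\leq x$ contribute to $\sum_{n<x}\log|g(n)|$ at most
\[
 \sum_{p\leq x}\ \sum_{k\geq1,\ p^k<x^{d+1}}\rho(p^k)\p{\frac x{p^k}+1}\log p=x\log x+O(x).
\]
For $x/10\leq n<x$ we have $\log|g(n)|=d\log x+O(1)$, so at most $(\frac1d+o(1))x$ of these values $g(n)$ are free of primes $p>x$. Thus $g(n)$ has a prime factor $p>x$ for at least $x/3$ integers $n<x$.

Such a prime does not divide $g_d$, and taking norms in \eqref{relation} shows that it divides $g(m)$ for some $m<x$ with $m+\alpha\in S$. Each $g(m)$ has at most $d$ prime factors $p>x$, and each of them divides $g(n)$ for at most $d$ integers $n<x$. Hence there are at least $x/(3d^2)$ such $m$.
\end{proof}

\noindent{\em Proof of Lemma \ref{support} for irrational $\alpha$.}
The random variables $Z_N(0)$ do not depend on $\delta$ and converge in mean square. Their limit lies with positive probability in some open disc of radius $\varepsilon/2$, with centre $w$, say. So there is a $\kappa>0$ such that
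\begin{gather} \label{head}
 \PP(|Z_N(0)-w|<\varepsilon)>\kappa\qquad\text{for all large }N.
\end{gather}
Apply Lemma \ref{target} to $f-w$, with the set $S$ from Lemma \ref{indep}. Partial summation gives $\sum_{\lambda\in S\cap[x,y]}\lambda^{-1}\geq c\log(y/x)-O(1)$ for $1\leq x\leq y$ and some $c>0$. The denominators in \eqref{Fdef} are therefore $\gg1/\delta$. So there is a fixed $B$ such that, for all small $\delta$,
\begin{gather} \label{fit}
 A\subset[e^{1/\delta},e^{B/\delta}],\qquad|c_\lambda|\leq B\delta,\qquad\norm{F+w-f}<\varepsilon.
\end{gather}
Let $\PP^*$ be given by \eqref{riesz}. By Lemma \ref{key} and Markov's inequality we can fix $N$ such that \eqref{head} holds and, for all small $\delta$,
\[
 \PP^*(\norm{Z-Z_N-F}<\varepsilon)>1-\kappa.
\]
By \eqref{fourier} we have $|\E^*\omega(r)|\leq B\delta$ for every $r\neq1$. Hence \eqref{weyl} and \eqref{head} show that, for all small $\delta$,
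\[
 \PP^*(|Z_N(0)-w|<\varepsilon)>\kappa.
\]
These two events therefore occur together with positive probability. Finally, $\norm{Z_N-Z_N(0)}<\varepsilon$ for every $\omega$ when $\delta$ is small. Together with \eqref{fit} this gives $\norm{Z-f}<4\varepsilon$ on the intersection of the two events. \qed

\section{Proof of Theorem \ref{th2}}

We repeat the irrational case with $z=\sigma_0+\delta s$ and $\sigma=\sigma_0-R\delta$, where $2R\delta\leq\sigma_0-\frac12$. Then $N^{1-2\sigma}\leq N^{1/2-\sigma_0}$ still tends to zero uniformly in $\delta$, and Lemma \ref{transfer} holds with the same proof. Multiply the coefficients $c_\lambda$ in \eqref{Fdef} by $\lambda^{\sigma_0-1}$, so that now $|c_\lambda|\leq B\delta\lambda^{\sigma_0-1}$. The function $F$ and the sum $\sum|c_\lambda|\lambda^{-\sigma}$ are then the same as before.

The only step which needs a change is the bound for $V_k$ with $k\geq3$ in Lemma \ref{key}. Summing over the pairs with $\mu/\nu=\lambda_1^{\pm1}\cdots\lambda_k^{\pm1}$, at most one for each word, we get from H\"older's inequality
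\begin{align*}
 V_k&\leq(B\delta)^k\sum_{\mu,\nu}(\lambda_1\cdots\lambda_k)^{\sigma_0-1}(\mu\nu)^{-\sigma}\\
 &\leq(B\delta)^k\Big(2\sum_{\lambda\in A}\lambda^{-1}\Big)^{k(1-\sigma_0)}\Big(\sum_{1\leq m\leq M}m^{-\sigma/\sigma_0}\Big)^{2\sigma_0},
\end{align*}
where again $M=(2e^{B/\delta})^k$. The sum over $A$ is at most $B/\delta$. Since $\sigma/\sigma_0\geq1-2R\delta$, the sum over $m$ is at most $(2e^{2BR})^k/\delta$, by \eqref{count} with $2R$ in place of $R$. It follows that $V_k\leq D^k\delta^{(k-2)\sigma_0}$, where $D$ depends only on $B$ and $R$. Thus Lemma \ref{key} holds with the bound $N^{1-2\sigma}+\delta^{\sigma_0}$, and the rest of the proof is unchanged. \qed

\end{document}
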